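\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm, enumitem}
\usepackage[margin=1in]{geometry}

\newcommand{\vect}[1]{\mathbf{#1}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\angles}[1]{\langle #1 \rangle}
\newcommand{\p}{\vect{p}}
\newcommand{\q}{\vect{q}}
\newcommand{\x}{\vect{x}}
\newcommand{\g}{\vect{g}}
\newcommand{\w}{\vect{w}}
\newcommand{\cc}{\vect{c}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defin}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{From One Inequality to Max-Min Optimal Forecast Aggregation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Neyman and Roughgarden attach to every proper scoring rule a way of combining forecasts, called
\emph{quasi-arithmetic (QA) pooling}. Their main theorem says that the QA pool is the unique report
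with the best worst-case improvement over the experts' average score. We give a short proof of the
whole theorem, directly from the definitions.
\begin{itemize}
\item Properness and the definition of the pool are the two halves of one inequality. Each assertion
of the theorem follows by substituting a suitable report into it.
\item The proof uses no derivatives, no Lagrange multipliers, and no minimax, separation or extension
theorem. Boundary pools and infinite scores need no separate cases.
\end{itemize}
The same viewpoint shortens their proof that the pool's score is concave in the experts' weights, and
shows that this result fails without their convex exposure hypothesis.
\end{abstract}

\section{Introduction and motivation} \label{sec:intro}

\subsection{Pooling forecasts for profit}
A vineyard hires you to forecast whether there will be frost this week, and will pay you by the
quadratic scoring rule. Knowing little about frost, you engage two specialists and offer each the same
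contract at half the stakes. One says 20\% and the other says 60\%. If you pass on 40\%, then after
paying them both you keep $0.08$, frost or no frost. Any other report leaves you with less in one of
the two cases. Is this an accident of the quadratic rule?

Neyman and Roughgarden \cite[Theorem 4.1]{NR23} showed that it is not. For every continuous proper
scoring rule, and any number of experts and outcomes, exactly one report maximizes your guaranteed
profit. It is the \emph{quasi-arithmetic (QA) pool} of the experts' forecasts: their weighted average
under the quadratic rule, and their normalized weighted geometric mean under the logarithmic rule.
Your profit is the same on all outcomes that the pool considers possible, and it is positive if the
experts disagree.

\subsection{Where the difficulty lies} \label{subsec:difficulty}
The pool is the minimizer of a convex function on the probability simplex. If it is an interior point
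at which the function is known to be differentiable, one can set the gradient to zero. But the pool
can lie on the boundary, where scores may be $-\infty$ and the profit may depend on the outcome. The
proof in \cite{NR23} handles this in five stages:
\begin{enumerate}[label=(\roman*), itemsep=0pt]
\item Represent the rule by subgradients of a convex function, using Savage's theorem.
\item Show that the subgradient is continuous, and invoke a theorem that then gives differentiability.
\item Prove a separate claim that all of the pool's scores are finite.
\item Invoke an extension theorem to continue the objective differentiably past the boundary.
\item Apply the KKT conditions, and rewrite the profit using multipliers and Bregman divergences.
\end{enumerate}
None of the five is needed.

\subsection{Our results}
\paragraph{(Section~\ref{sec:max_min}) A short proof of max-min optimality}
Write $U(\q, \x)$ for your expected profit when you report $\q$ and the outcome is drawn from $\x$.
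The pool $\p^*$ satisfies
\[U(\q, \p^*) \le U(\p^*, \p^*) \le U(\q, \q) \qquad \text{for every } \q.\]
The left inequality is properness, and the right one is the definition of the pool. We use this three
times: with $\q$ between the pool and a vertex of the simplex, with $\q$ a rival report, and with $\q$
an expert's forecast. That proves the theorem under its original hypotheses, without appeal to any
cited result.

\paragraph{(Section~\ref{sec:weights}) Concavity in the experts' weights}
Under a hypothesis called convex exposure, the pool's score is a minimum of affine functions of the
weights, which gives \cite[Theorem 5.1]{NR23} at once. A three-outcome example shows that the
hypothesis cannot be dropped. This answers a question from \cite[\S7]{NR23}.

\section{Related work} \label{sec:related}

\paragraph{QA pooling}
The definition and the theorem are due to Neyman and Roughgarden \cite{NR23}; see also
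\cite[Chapter 5]{Ney24}. We follow the numbering of the arXiv version of \cite{NR23}. As they note,
Chun and Shachter \cite{CS11} had found the two-outcome arbitrage while studying collusion, and the
equality of profits at an interior pool follows from \cite[Lemma 1]{CHL19}. Our way of excluding rival
reports (Step 2 below) is the one in \cite{NR23}. We replace the rest of their proof.

\paragraph{Maximum entropy and minimax}
The closest earlier ideas come from the game-theoretic view of maximum entropy, developed by Tops{\o}e
\cite{Top79} for the logarithmic score and by Gr\"unwald and Dawid \cite{GD04} for general losses. By
\cite[Remark 4.3]{NR23}, two different saddle-point theorems of \cite{GD04} give the max-min assertion
when the set of forecasts with finite scores is closed or open, respectively. Our Step 1 mixes the
optimizer with a small amount of another distribution and lets that amount vanish. This device is not
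new: it goes back to \cite{Top79} (see also \cite[\S6]{GD04}), and in the theory of monotone operators
it is Minty's trick \cite{Min62}. Our contribution is to apply it directly to the aggregator's profit.
There it takes one line, and replaces both the general saddle-point theory and stages (i)--(v).

\paragraph{Domination of incoherent forecasts}
Predd et al.\ \cite{PSL+09} show, for continuous additive proper rules, that a forecast violating the
probability axioms is beaten on every outcome by one that obeys them. Pettigrew, Nielsen and Pruss
removed additivity; see \cite{Pru21} for the history. These results are relatives of the assertion
that the pool's profit is positive. The proof in \cite{PSL+09} differentiates a Bregman divergence
along a segment and treats unbounded rules separately. The one in \cite{Pru21} uses separating
hyperplanes and normal cones.

\paragraph{Convex duality}
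The formula in the proof of Theorem~\ref{thm:concave} expresses a score through a convex conjugate.
Such formulas are familiar from cost-function prediction markets \cite{ACV13}.

\section{Preliminaries} \label{sec:prelims}
Our setting and assumptions are those of \cite[\S3]{NR23}. Experts are indexed by $i \in [m]$ and
outcomes by $j \in [n]$. We write $\Delta^n$ for the set of distributions on $[n]$, $\delta_j$ for the
point mass at $j$, and $\vect{1}$ for the all-ones vector. Outcomes of probability zero are omitted
from expectations.

\subsection{Proper scoring rules}
A \emph{scoring rule} pays $s(\q; j) \in \RR \cup \{-\infty\}$ for the report $\q \in \Delta^n$ when
the outcome is $j$. We assume it is \emph{regular}: $s(\q; j)$ is finite whenever $q(j) > 0$. Put
\[S(\q, \x) := \sum_j x(j)\, s(\q; j) \qquad \text{and} \qquad G(\x) := S(\x, \x) \in \RR.\]
The rule is \emph{proper} if $S(\q, \x) < S(\x, \x)$ whenever $\q \ne \x$. Throughout, $G$ and each
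$s(\cdot\,; j)$ are continuous, the latter as a map into $[-\infty, \infty)$.

The \emph{forecast domain} $\mathcal{D}$ consists of the reports all of whose scores are finite. The
\emph{exposure} of $\p \in \mathcal{D}$ is a vector $\g(\p) \in \RR^n$ with
\[s(\p; j) = G(\p) + \angles{\g(\p), \delta_j - \p} \qquad \text{for all } j.\]
The solutions of these equations are exactly the vectors
$(s(\p; 1), \dots, s(\p; n)) + \lambda \vect{1}$ with $\lambda \in \RR$. The choice of $\lambda$ will
not matter.

\subsection{Quasi-arithmetic pooling}
Fix forecasts $\p_1, \dots, \p_m \in \mathcal{D}$ and weights $w_1, \dots, w_m \ge 0$ with sum $1$.

\begin{defin}[{QA pool, \cite[Definition 3.6]{NR23}}]
A \emph{QA pool} is a point $\p^* \in \Delta^n$ at which $\sum_i w_i \g(\p_i)$ is a subgradient of
$G$. That is,
\[G(\q) \ge G(\p^*) + \Big\langle \sum_i w_i \g(\p_i),\ \q - \p^* \Big\rangle
\qquad \text{for all } \q \in \Delta^n.\]
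\end{defin}

Let $\cc \in \RR^n$ be the experts' total pay: $c(j) := \sum_i w_i s(\p_i; j)$. It differs from
$\sum_i w_i \g(\p_i)$ by a multiple of $\vect{1}$, and $\angles{\vect{1}, \q - \p^*} = 0$. So the
definition says precisely that
\begin{equation} \label{eq:pool}
\p^* \text{ minimizes } G(\q) - \angles{\cc, \q} \text{ over } \q \in \Delta^n.
\end{equation}
A pool exists because this function is continuous and $\Delta^n$ is compact. Its uniqueness will come
out of the proof.

\section{Max-min optimality from one inequality} \label{sec:max_min}

\begin{theorem}[{\cite[Theorem 4.1]{NR23}}] \label{thm:main}
Let $s$ be a proper scoring rule, and let $\p^*$ be a QA pool of
$\p_1, \dots, \p_m \in \mathcal{D}$ with weights $w_1, \dots, w_m$. Define the profit of a report
$\q \in \Delta^n$ on outcome $j$ by
\[u(\q; j) := s(\q; j) - \sum_{i = 1}^m w_i s(\p_i; j).\]
\begin{enumerate}[label=(\alph*), itemsep=0pt]
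\item Every outcome $j$ with $p^*(j) > 0$ attains $\min_k u(\p^*; k)$.
\item The report $\p^*$ is the unique maximizer of $\min_j u(\q; j)$ over $\q \in \Delta^n$.
\item The maximum is at least $0$, and exceeds $0$ unless all experts with positive weight give the
same forecast.
\end{enumerate}
\end{theorem}

Here is the intuition. By \eqref{eq:pool}, the pool is the belief under which a truthful aggregator
expects the least profit; call this profit $v$. Tilt the pool slightly toward outcome $j$. The tilted
report expects at least $v$ under the tilted belief, but at most $v$ under the original belief. Only
outcome $j$ can make up the difference, so the tilted report must earn at least $v$ on $j$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $U(\q, \x) := \sum_j x(j)\, u(\q; j) = S(\q, \x) - \angles{\cc, \x}$ and
$v := U(\p^*, \p^*) \in \RR$. For every $\q \in \Delta^n$,
\begin{equation} \label{eq:key}
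U(\q, \p^*) \le v \le U(\q, \q).
\end{equation}
The left inequality is properness, and is strict unless $\q = \p^*$. The right inequality is
\eqref{eq:pool}.

\medskip\noindent\emph{Step 1: a tilted report.}
Fix $j$, and let $\q = (1 - t)\p^* + t\delta_j$ with $0 < t < 1$. By \eqref{eq:key},
\[v \le U(\q, \q) = (1 - t)\, U(\q, \p^*) + t\, u(\q; j) \le (1 - t)\, v + t\, u(\q; j).\]
All terms are finite, since they involve only outcomes to which $\q$ gives positive probability. Hence
$u(\q; j) \ge v$, and letting $t \to 0$ gives $u(\p^*; j) \ge v$. The average of the numbers
$u(\p^*; j)$ under $\p^*$ is $v$, so they equal $v$ wherever $p^*(j) > 0$. This proves (a), with
minimum $v$.

\medskip\noindent\emph{Step 2: a rival report.}
If $\q \ne \p^*$, then $\min_j u(\q; j) \le U(\q, \p^*) < v$ by \eqref{eq:key}. This proves (b).

\medskip\noindent\emph{Step 3: the experts' reports.}
We have $\sum_i w_i u(\p_i; j) = 0$ for every $j$, so by \eqref{eq:key},
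\[0 = \sum_i w_i\, U(\p_i, \p^*) \le v,\]
with equality only if $\p_i = \p^*$ whenever $w_i > 0$. This proves (c).
\end{proof}

\begin{remark}
Two facts that \cite{NR23} establishes beforehand are now consequences. The pool is unique, by (b). It
lies in $\mathcal{D}$, because $u(\p^*; j) \ge v > -\infty$ for all $j$. Step 3 also recovers their
formula for the guaranteed profit,
\[v = \sum_i w_i \big(v - U(\p_i, \p^*)\big) = \sum_i w_i \big(G(\p^*) - S(\p_i, \p^*)\big),\]
in which the last bracket is the Bregman divergence $D_G(\p^* \parallel \p_i)$.
\end{remark}

\begin{remark}
The limit in Step 1 is the proof's only use of the continuity of $s$, and some such use is
unavoidable. Take $n = 2$ and the quadratic rule $2q(j) - q(1)^2 - q(2)^2$. Add a bonus of $1$ if $j$
is the outcome that $\q$ favors, with ties going to outcome $1$. This rule is proper, and
$G(\q) = q(1)^2 + q(2)^2 + \max_j q(j)$ is continuous. For experts $\delta_1, \delta_2$ with equal
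weights, $\cc = \p^* = (\frac12, \frac12)$. The pool's profits on the two outcomes are $1$ and $0$, so
(a) and (c) both fail.
\end{remark}

\section{Concavity in the experts' weights} \label{sec:weights}
We now fix the forecasts and write $\p^*_{\w}$ for their pool under the weight vector $\w$. To identify
pools we use the converse of Theorem~\ref{thm:main}(a).

\begin{prop} \label{prop:test}
Let $\x \in \Delta^n$. If every $j$ with $x(j) > 0$ attains $\min_k u(\x; k)$, then $\x$ is the QA
pool.
\end{prop}

\begin{proof}
For every $\q$, properness gives $U(\q, \q) \ge U(\x, \q) \ge \min_k u(\x; k) = U(\x, \x)$. Thus $\x$
satisfies \eqref{eq:pool}.
\end{proof}

A rule has \emph{convex exposure} if $\g(\mathcal{D})$, taken modulo multiples of $\vect{1}$, is
convex. The next result is what allows Neyman and Roughgarden to learn weights by online gradient
descent.

\begin{theorem}[{\cite[Theorem 5.1]{NR23}}] \label{thm:concave}
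If $s$ is proper and has convex exposure, then $\w \mapsto s(\p^*_{\w}; j)$ is concave on $\Delta^m$
for every outcome $j$.
\end{theorem}

\begin{proof}
Given $\w$, convex exposure supplies an $\x \in \mathcal{D}$ whose score vector differs from $\cc$ by
a multiple of $\vect{1}$. Then $u(\x; \cdot)$ is constant, so $\x = \p^*_{\w}$ by
Proposition~\ref{prop:test}, and the constant is $v = \min_{\q} U(\q, \q)$. Therefore
\[s(\p^*_{\w}; j) = c(j) + v
= \min_{\q \in \Delta^n} \Big[ G(\q) + \sum_i w_i \big( s(\p_i; j) - S(\p_i, \q) \big) \Big],\]
a minimum of affine functions of $\w$.
\end{proof}

Without convex exposure, an outcome that the pool rules out can pay more than $v$. This can destroy
concavity.

\begin{prop}
For $n = m = 3$, there are a bounded, continuous proper scoring rule and forecasts for which
$\w \mapsto s(\p^*_{\w}; 3)$ is not concave.
\end{prop}

\begin{proof}
Take the cubic Tsallis rule $s(\q; j) = 3q(j)^2 - 2\sum_k q(k)^3$. It is proper because
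\[S(\x, \x) - S(\q, \x) = \sum_j (x(j) - q(j))^2 (x(j) + 2q(j)).\]
Let $\p_i = \delta_i$ and $\w = (\frac{1 - t}{2}, \frac{1 - t}{2}, t)$, so that $c(j) = 3w_j - 2$. The
report $\x = (\frac12, \frac12, 0)$ has scores $(\frac14, \frac14, -\frac12)$ and profits
\[u(\x; 1) = u(\x; 2) = \tfrac34 + \tfrac32 t, \qquad u(\x; 3) = \tfrac32 - 3t.\]
By Proposition~\ref{prop:test}, $\x$ is the pool for $0 \le t \le \frac16$, and $\delta_3$ is the pool
for $t = 1$. So at $t = 0, \frac16, 1$ the pool's score on outcome $3$ is $-\frac12, -\frac12, 1$.
Concavity would require the middle value to be at least $-\frac14$.
\end{proof}

\section{Conclusions and future work}
The max-min optimality of QA pooling rests on inequality \eqref{eq:key} and on continuity of the score
along $n$ line segments. Two directions are not treated here.
\begin{itemize}
\item Step 1 moves along one segment at a time, so it does not depend on the dimension. With
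infinitely many outcomes, however, the pool may fail to exist and point masses may not be admissible
reports. For which commonly used rules does the theorem survive?
\item Neyman and Roughgarden also characterize QA pooling by axioms, under convex exposure.
Theorem~\ref{thm:main}(a) and Proposition~\ref{prop:test} describe the pool without that hypothesis.
Can this description be turned into an axiomatization of all QA pools?
\end{itemize}

\end{document}
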